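# Computing test sets and generating sets of lattice ideals in output-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a version of the Project-and-Lift algorithm that computes no normal forms, and we bound its running time in variable dimension, with all numbers written in binary. It lists the Graver basis of every lattice in time polynomial in the sizes of the input and the output. The same holds for the unique minimal test set of integer programs with bounded variables in each of the following cases: packing and covering programs, programs with arbitrary equations and at most two inequalities, and programs with generic inequalities. These results follow from one theorem on generating sets and Gröbner bases of lattice ideals. The theorem does not cover all lattices, and we show where the method stops.

## 1 Introduction

This article concerns the time needed to compute a generating set or a Gröbner basis of a lattice ideal

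$$I(\mathcal L)=\langle x^{u^+}-x^{u^-}:u\in\mathcal L\rangle\subseteq k[x_1,\dots,x_n].$$

The lattice $\mathcal L\subseteq\mathbb Z^n$ is given by a basis, and $u^+,u^-$ are the positive and negative parts of $u$. Generating sets are the Markov bases of algebraic statistics (Diaconis and Sturmfels, 1998). Gröbner bases are the test sets of integer programming (Conti and Traverso, 1991; Thomas, 1995).

These sets can be exponentially large, so running time should be measured against the output as well as the input. Let $\ell$ be the binary length of the input. We say that an algorithm lists a set in **incremental cubic time** if, for every $K\ge1$, it has either written $K$ distinct elements or finished within $K^3\,\mathrm{poly}(\ell)$ bit operations. Such an algorithm is output-polynomial. It also decides in polynomial time whether a proposed list is the complete answer.

Hemmecke and Malkin (2005) introduced the Project-and-Lift algorithm for generating sets. They observed that its intermediate sets stay small, but gave no bound on its running time. There are two difficulties in proving one. A completion procedure may create many vectors that are later discarded, and a single normal form may take exponentially many subtractions. We remove both difficulties for a class of lattices and obtain the following results.

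- The minimal test set of the programs $\min\{cx:Ax\le b,\ Bx=b',\ l\le x\le l',\ x\in\mathbb Z^d\}$, with varying $b,b',l,l'$, can be listed in incremental cubic time under a nondegeneracy condition. The condition holds for all packing and covering programs, whenever $A$ has at most two rows, and for generic $A$.
- The Graver basis of every lattice can be listed in incremental cubic time. In particular, this holds for the minimal Markov basis of any log-linear model with varying upper bounds on the cells.
- A minimal generating set and any reduced Gröbner basis of a positively graded toric ideal can be computed in time polynomial in the input and the size of the Graver basis.

By contrast, it is NP-hard to decide that a single given vector lies outside a Graver basis (Cifuentes and Onn, 2019, Theorem 3.7). The first result does not follow from the second, since minimal test sets can be superpolynomially smaller than Graver bases.

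The closest earlier work is Hemmecke (2003, 2004). Given the Graver basis of an injective coordinate projection, his algorithm examines sums of two vectors in order of increasing norm, and obtains the Graver basis without keeping a superfluous vector. It leaves the Graver basis of the initial projection to the completion procedure of Pottier (1996). Our Sieve procedure is an abstraction of Hemmecke's, and the injective case of Lemma 7 is his. What we add is the lifting through projections with a kernel, the lifting through inequalities and term orderings (Lemma 9), and the resulting complexity bounds.

Our irreducible vectors are a variant of the neighbours of Scarf (1986). Our genericity condition is modelled on that of Bárány and Scarf (1998) and Peeva and Sturmfels (1998). Urbaniak, Weismantel and Ziegler (1997) gave a Buchberger algorithm for test sets of packing programs with upper bounds. For circuits of matroids, incremental polynomial time was shown by Khachiyan et al. (2005).

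In Section 2, we describe generating sets and Gröbner bases by irreducible vectors. In Section 3, we present the algorithm and prove the main result, Theorem 11. Section 4 applies it to test sets. Section 5 treats arbitrary lattices and the limits of the method.

## 2 Generating sets, Gröbner bases and irreducible vectors

A **fiber** of $\mathcal L$ is a set $(b+\mathcal L)\cap\mathbb N^n$ with $b\in\mathbb Z^n$. A set $S\subseteq\mathcal L$ is a **generating set** if the moves $\pm S$ connect every fiber.

Let $\prec$ be a translation-invariant total order on $\mathcal L$, given by a list of integer weight vectors that are compared lexicographically. It orders each fiber. A set $S\subseteq\{u\in\mathcal L:u\succ0\}$ is a **Gröbner basis** if, for every non-minimal point $x$ of a fiber, some $u\in S$ satisfies $x-u\ge0$. When $\mathcal L\cap\mathbb N^n=\{0\}$, these notions correspond to the algebraic ones under $u\mapsto x^{u^+}-x^{u^-}$ (Hemmecke and Malkin, 2005).

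Write $g\sqsubseteq u$ if each $g_i$ lies between $0$ and $u_i$. The **Graver basis** $\mathrm{Gr}(\mathcal L)$ consists of the $\sqsubseteq$-minimal nonzero vectors of $\mathcal L$ (Graver, 1975). By induction on the 1-norm, every $u\in\mathcal L$ is a sum of Graver vectors $g\sqsubseteq u$. We call such a sum a *conformal decomposition*.

**Definition 1.** A component $i$ is **two-sided** if there are a component $j$ and a number $\lambda>0$ with $u_j=-\lambda u_i$ for all $u\in\mathcal L$. The other components are **one-sided**. The lattice is **boxed** if its projection onto the two-sided components is injective.

Two-sided components arise from variables that have both a lower and an upper bound. Until the end of Section 3, we assume that $\mathcal L$ is boxed and that its two-sided components are $\tau=\{1,\dots,t\}$. Then $\mathcal L\cap\mathbb N^n=\{0\}$. For an index set $\sigma$, put $\|u\|_\sigma=\sum_{i\in\sigma}|u_i|$. The function $\|u\|:=\|u\|_\tau$ is a norm on $\mathcal L$.

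A **constraint** is a translation-invariant total preorder $\trianglelefteq$ on $\mathcal L$. Thus ties are allowed. For a finite list $\mathcal C$ of constraints and $p,q\in\mathcal L$, the **interval** $[p,q]_{\mathcal C}$ consists of all $h\in\mathcal L$ such that

- $h_i$ lies between $p_i$ and $q_i$ for every $i\in\tau$, and
- $h\trianglelefteq p$ or $h\trianglelefteq q$, for every constraint $\trianglelefteq$ in $\mathcal C$.

Intervals are finite, are symmetric in their endpoints, and commute with translations. For $h,k\in[p,q]_{\mathcal C}$, the definition gives

$$[h,k]_{\mathcal C}\subseteq[p,q]_{\mathcal C},\qquad \|q-p\|=\|h-p\|+\|q-h\|. \tag{1}$$

A vector $u\ne0$ is **irreducible** for $\mathcal C$ if $[0,u]_{\mathcal C}=\{0,u\}$. The set $\mathrm{Irr}(\mathcal C)$ of these vectors is closed under negation. Adding constraints shrinks intervals, so

$$\mathcal C\subseteq\mathcal C'\ \Longrightarrow\ \mathrm{Irr}(\mathcal C)\subseteq\mathrm{Irr}(\mathcal C'). \tag{2}$$

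**Lemma 2.** *If $u\neq0$ is not irreducible for $\mathcal C$, then $[0,u]_{\mathcal C}$ contains some $g\in\mathrm{Irr}(\mathcal C)$ with $\|g\|<\|u\|$.*

**Proof.** Take a nonzero $g\in[0,u]_{\mathcal C}$ of least norm, and apply (1). ∎

For a one-sided component $j$, define $h\trianglelefteq_j k$ to mean $h_j\ge k_j$. Put $\mathcal C_j=(\trianglelefteq_{t+1},\dots,\trianglelefteq_j)$, so that $\mathcal C_t$ is empty. Let $\mathcal C_{n+1}$ be $\mathcal C_n$ together with $\preceq$. Then

$$[0,u]_{\mathcal C_n}=\{h\in\mathcal L:u^-+h\ge0\}. \tag{3}$$

Indeed, the right side requires $h_i\ge\min(0,u_i)$ for all $i$. If $i$ is two-sided, the requirement for its partner $j$ reads $h_i\le\max(0,u_i)$. We set

$$\mathcal M=\mathrm{Irr}(\mathcal C_n),\qquad \mathcal G_\prec=\{u\in\mathrm{Irr}(\mathcal C_{n+1}):u\succ0\}.$$

**Lemma 3.** *A set $S\subseteq\mathcal L$ is a generating set if and only if $\mathcal M\subseteq S\cup-S$. A set $S$ of vectors $\succ0$ is a Gröbner basis if and only if $\mathcal G_\prec\subseteq S$.*

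**Proof.** For $u\in\mathcal M$, the fiber of $u^-$ is $\{u^-,u^+\}$ by (3). So every generating set contains $u$ or $-u$.

Conversely, let $x$ and $x+u$ be distinct points of a fiber, with $u\notin\mathcal M$. Choose $h\in[0,u]_{\mathcal C_n}\setminus\{0,u\}$. Since $x\ge u^-$, the point $x+h$ lies in the fiber. Both $h$ and $u-h$ are shorter than $u$, so by induction $\mathcal M$ connects $x$ to $x+u$.

Now let $S$ be a Gröbner basis and let $u\in\mathcal G_\prec$. The point $u^+$ is not minimal in its fiber, so $u^+-v\ge0$ for some $v\in S$. The vector $h=u-v$ satisfies $u^-+h\ge0$ and $h\prec u$. Irreducibility forces $h=0$, and hence $u\in S$.

Conversely, let $x$ be a non-minimal point of a fiber. Choose $v\succ0$ of least norm with $x-v\ge0$. Suppose $h\in[0,v]_{\mathcal C_{n+1}}\setminus\{0,v\}$. Then $v-h\succ0$, the vector $v-h$ is shorter than $v$, and $x-(v-h)\ge v^-+h\ge0$. This contradicts the choice of $v$, so $v\in\mathcal G_\prec$. ∎

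Thus $\mathcal M$ is, up to signs, the unique minimal generating set, and $\mathcal G_\prec$ is the reduced Gröbner basis. The next lemma shows that their entries have polynomial length. The estimate is standard (compare Sturmfels, 1996, Chapter 4).

**Lemma 4.** *Let $r$ be the rank of $\mathcal L$, and let $\Delta$ be the largest absolute value of an $r\times r$ minor of its basis. Every $u\in\mathrm{Irr}(\mathcal C_{n+1})$ lies in $\mathrm{Gr}(\mathcal L)$ and satisfies $\|u\|_\infty\le r\Delta$.*

**Proof.** Suppose $u=g+h$ with nonzero lattice vectors $g,h\sqsubseteq u$. Both lie in $[0,u]_{\mathcal C_n}$, and either $g\prec0$ or $h\prec u$. So one of them lies in $[0,u]_{\mathcal C_{n+1}}$, a contradiction.

Intersect the real span of $\mathcal L$ with an orthant containing $u$. By Cramer's rule, each extreme ray of this cone contains a nonzero lattice vector with entries at most $\Delta$ in absolute value. By Carathéodory's theorem, $u$ is a nonnegative combination of at most $r$ such vectors. No coefficient exceeds $1$, because $u\in\mathrm{Gr}(\mathcal L)$. ∎

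We call $\mathcal L$ **degenerate** if there are $u\in\mathcal M$ and one-sided components $i,j,k$ with

$$i,j<k,\qquad u_i>0>u_j,\qquad u_k=0. \tag{4}$$

This notion depends on the numbering of the components. For every numbering, $\mathcal L$ is nondegenerate in each of the following cases:

- there are at most two one-sided components;
- no vector of $\mathcal M$ has one-sided entries of both signs;
- no vector of $\mathcal M$ vanishes in a one-sided component (the *generic* case).

## 3 Computing the irreducible vectors

We restore the components of $\mathcal L$ one at a time, beginning with the two-sided ones. In each step, we show that every new vector is either written down directly or is the sum of two shorter vectors of the *same* step. Such sums can be found without any reduction.

### 3.1 The "Sieve" procedure

The procedure works in a lattice $\Lambda$ with an index set $\sigma$. It needs a membership test for sets $[0,u]\supseteq\{0,u\}$, and a test for a possibly empty class of vectors called *obstructions*. Its target is

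$$T=\{u\in\Lambda\setminus\{0\}:[0,u]=\{0,u\}\},$$

which we assume to be finite. Two vectors $g,g'$ are **compatible** if their restrictions to $\sigma$ are nonzero and lie in a common closed orthant. In that case, both are strictly shorter than $g+g'$ with respect to $\|\cdot\|_\sigma$.

We require a set $S\subseteq T$ of *seeds* such that the following hold.

**(A)** For each $u\in T\setminus S$, either $u$ is a sum of two compatible vectors of $T$, or $T$ contains an obstruction $f$ with $\|f\|_\sigma<\|u\|_\sigma$.

**(B)** If $u\notin T$ and $\|u\|_\sigma>0$, then $[0,u]$ contains some $g\in T$ with $\|g\|_\sigma<\|u\|_\sigma$.

**Algorithm 5 (Sieve).**

*Input:* a set $S\subseteq T$ satisfying (A) and (B).

*Output:* the set $T$, or an obstruction in $T$.

1. Set $G:=S$. Let $C$ be the set of sums of compatible pairs in $G$.
2. If $G$ contains an obstruction, return it. Otherwise, if $C=\emptyset$, return $G$.
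3. Remove from $C$ a vector $u$ with $\|u\|_\sigma$ least.
4. If $G\cap[0,u]=\emptyset$, add $u$ to $G$, and add to $C$ all sums $u+g$ with $g\in G$ compatible with $u$.
5. Go to Step 2.

**Lemma 6.** *Algorithm 5 is correct, and $G\subseteq T$ throughout. While $|G|\le K$, it examines at most $K^2$ vectors and performs at most $K^3$ membership tests.*

**Proof.** Assume that $G\subseteq T$ has held so far. A vector $v\in T$ that has been examined lies in $G$, because $G\cap[0,v]\subseteq\{v\}$.

Suppose that $G$ contains no obstruction and $G\ne T$. Let $v$ be a shortest vector of $T\setminus G$. All shorter vectors of $T$ lie in $G$, so none of them is an obstruction. By (A), $v$ is a sum of two compatible vectors of $G$. It has therefore entered $C$. It has not been examined, so it is still in $C$.

This has two consequences. If Step 2 returns $G$, then $G=T$. Also, when Step 3 selects $u$, every vector of $T$ shorter than $u$ is already in $G$. By (B), Step 4 rejects $u$ unless $u\in T$. Hence $G\subseteq T$ continues to hold.

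Each pair in $G$ contributes at most one vector to $C$. This gives the counts and termination. ∎

### 3.2 Lifting a two-sided component

For $0\le k\le t$, let $\Lambda_k$ be the projection of $\mathcal L$ onto the first $k$ components. The kernel of the projection $\pi:\Lambda_k\to\Lambda_{k-1}$ is either zero or generated by a vector $p=(0,\dots,0,m)$ with $m>0$.

Define $S_k\subseteq\Lambda_k$ as follows.

- If the kernel is zero, $S_k$ consists of the lifts of the vectors of $\mathrm{Gr}(\Lambda_{k-1})$.
- Otherwise, $S_k$ consists of $\pm p$ and all such lifts $u$ with $|u_k|<m$.

Each vector of $\mathrm{Gr}(\Lambda_{k-1})$ has one or two lifts in $S_k$.

**Lemma 7.** *Let $\Lambda=\Lambda_k$, $\sigma=\{1,\dots,k-1\}$ and $[0,u]=\{g\in\Lambda_k:g\sqsubseteq u\}$, so that $T=\mathrm{Gr}(\Lambda_k)$. Then $S_k\subseteq T$, and (A) and (B) hold for $S=S_k$ with no obstructions.*

**Proof.** If the kernel is zero, disregard all references to $p$ and $m$.

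Clearly $\pm p\in T$. Let $u\in S_k$ be a lift and let $g\sqsubseteq u$. Then $\pi(g)\in\{0,\pi(u)\}$, so $g$ or $u-g$ lies in the kernel. Its last entry is smaller than $m$ in absolute value, so it is zero. Hence $S_k\subseteq T$.

For (B), a conformal decomposition of $u\notin T$ has at least two terms. Their $\sigma$-norms add up to $\|u\|_\sigma>0$, so one of them has smaller $\sigma$-norm than $u$.

For (A), let $u\in T\setminus S_k$. Then $\pi(u)\ne0$. Also $|u_k|<m$, since otherwise $p\sqsubseteq u$ or $-p\sqsubseteq u$. Therefore $\pi(u)\notin\mathrm{Gr}(\Lambda_{k-1})$. Decompose $\pi(u)$ conformally, lift the terms to $S_k$, and correct the last entry by copies of $\pm p$. This gives a representation

$$u=g^1+\dots+g^s,\qquad g^i\in T,\quad \pi(g^i)\sqsubseteq\pi(u),\quad\pi(g^i)\ne\pi(u). \tag{5}$$

Choose such a representation with $\sum_i|g^i_k|$ least. It has at least two terms. Since $u\in T$, their last entries include both a positive and a negative number.

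Let $g,g'$ be any two terms whose last entries have opposite signs. Suppose that $\pi(g+g')\ne\pi(u)$. Replace $g$ and $g'$ by a conformal decomposition of $g+g'$, which is empty if $g+g'=0$. The result still satisfies (5) and has smaller $\sum_i|g^i_k|$, a contradiction. So every such pair satisfies

$$\pi(g)+\pi(g')=\pi(u).$$

It follows that no term equals $\pm p$, because a term $g'$ of the opposite sign would then have $\pi(g')=\pi(u)$. Thus all terms have nonzero projections, and these lie in one orthant. Two of them already add up to $\pi(u)$, so $s=2$. ∎

**Example 8.** Let $\Lambda_2$ be spanned by $(1,2)$ and $(0,5)$. Then $\mathrm{Gr}(\Lambda_1)=\{\pm1\}$. Up to sign, the seeds are $(0,5)$, $(1,2)$ and $(1,-3)$. The Sieve accepts, in this order,

$$(2,-1)=(1,2)+(1,-3),\qquad(3,1)=(1,2)+(2,-1),\qquad(5,0)=(2,-1)+(3,1).$$

These six vectors and their negatives form $\mathrm{Gr}(\Lambda_2)$.

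### 3.3 Adding a constraint

The proof of Lemma 7 merges terms in any order. Once inequalities are present, the order of the steps matters, so a different argument is needed. We split a new vector at the point where the new constraint is violated least.

Let $\mathcal C'$ be a list $\mathcal C$ together with one more constraint $\trianglelefteq$. Call $f\in\mathcal L$ an **obstruction** if

- $f$ ties with $0$ under $\trianglelefteq$, and
- $f$ is strictly above $0$ for some constraint of $\mathcal C$, and strictly below $0$ for another.

**Lemma 9.** *Let $\Lambda=\mathcal L$, $\sigma=\tau$ and $[0,u]=[0,u]_{\mathcal C'}$, so that $T=\mathrm{Irr}(\mathcal C')$. Then $S=\mathrm{Irr}(\mathcal C)$ is contained in $T$ and satisfies (A) and (B).*

**Proof.** The inclusion is (2), and (B) is Lemma 2. For (A), let $u\in\mathrm{Irr}(\mathcal C')\setminus\mathrm{Irr}(\mathcal C)$. The set

$$X=[0,u]_{\mathcal C}\setminus\{0,u\}$$

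is finite and nonempty. Since $u$ is irreducible for $\mathcal C'$, every point of $X$ is strictly above both $0$ and $u$ under $\trianglelefteq$. Among the $\trianglelefteq$-least points of $X$, choose $h$ of least norm.

We claim that $h\in T$. Otherwise, take $k\in[0,h]_{\mathcal C'}\setminus\{0,h\}$. By (1), we have $k\in X$ and $\|k\|<\|h\|$. Also $k\trianglelefteq h$, because $0\trianglelefteq h$. This contradicts the choice of $h$.

The vectors $h$ and $u-h$ are compatible. If $u-h\in T$, we are done. If not, Lemma 2 gives $f\in T\cap[0,u-h]_{\mathcal C'}$ with $\|f\|<\|u-h\|$. We show that $f$ is an obstruction.

The point $h+f$ lies in $[h,u]_{\mathcal C'}$ and differs from $0$ and $u$. By (1), it lies in $X$. We have $h+f\trianglelefteq h$ because $u\trianglelefteq h$, and $h\trianglelefteq h+f$ by the choice of $h$. Therefore $f$ ties with $0$ under $\trianglelefteq$.

On $\tau$, both $f$ and $u-f$ lie between $0$ and $u$, and neither equals $0$ or $u$. If $f$ were at most $0$ for every constraint of $\mathcal C$, then $f\in[0,u]_{\mathcal C'}$. If $f$ were at least $0$ for every constraint of $\mathcal C$, then $u-f\in[0,u]_{\mathcal C'}$. Both cases contradict $u\in T$. Hence $f$ is an obstruction, and $\|f\|<\|u\|$. ∎

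When we pass from $\mathcal C_{k-1}$ to $\mathcal C_k$ with $k\le n$, an obstruction in $T$ is a vector of $\mathcal M$ satisfying (4). When we pass from $\mathcal C_n$ to $\mathcal C_{n+1}$, there are no obstructions, because $\prec$ has no ties.

### 3.4 The "Project-and-Sieve" algorithm

**Algorithm 10 (Project-and-Sieve).**

*Input:* a basis of a boxed lattice $\mathcal L$, and an order $\prec$.

*Output:* the sets $\mathcal M$ and $\mathcal G_\prec$, or a vector proving that $\mathcal L$ is degenerate.

1. Compute the Hermite normal form of the basis, and set $G:=\emptyset$.
2. For $k=1,\dots,t$: form $S_k$ from $G$, and replace $G$ by the result of the Sieve of Lemma 7.
3. Lift $G$ from $\Lambda_t$ to $\mathcal L$.
4. For $k=t+1,\dots,n$: replace $G$ by the result of the Sieve of Lemma 9 for $\mathcal C_{k-1}\subset\mathcal C_k$. If it finds an obstruction, return that vector and stop.
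5. Record $G$ as $\mathcal M$.
6. Run the Sieve of Lemma 9 for $\mathcal C_n\subset\mathcal C_{n+1}$. Record the resulting vectors $\succ0$ as $\mathcal G_\prec$.

**Theorem 11.** *Algorithm 10 is correct. For every nondegenerate boxed lattice, the minimal generating set and the reduced Gröbner basis for any order $\prec$ can each be listed in incremental cubic time. For every boxed lattice, degenerate or not, the reduced Gröbner basis can be listed in incremental cubic time when $\mathcal M$ is given.*

**Proof.** By Lemmas 6 and 7, we have $G=\mathrm{Gr}(\Lambda_k)$ after round $k$ of Step 2. After Step 3, $G=\mathrm{Irr}(\mathcal C_t)$. By Lemmas 6 and 9, each later round either produces the next set $\mathrm{Irr}(\mathcal C_k)$ or finds a vector of $\mathcal M$ satisfying (4). Step 6 cannot find an obstruction. This proves correctness.

The main point for the running time is that every stored vector accounts for an element of the output. In Steps 4 and 6, this follows from (2) and the invariant $G\subseteq T$.

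In Step 2, let $g\in\mathrm{Gr}(\Lambda_k)$ be stored. Lift it successively to $\Lambda_{k+1},\dots,\Lambda_t$. Whenever the kernel is nonzero, choose the new entry in $[0,m)$. Each lift is a seed, so by Lemma 7 the final lift to $\mathcal L$ lies in $\mathrm{Irr}(\mathcal C_t)\subseteq\mathcal M$. Distinct vectors of $\Lambda_k$ have distinct lifts.

Whenever a vector is stored, we take its lift $u\in\mathcal L$ and write out whichever of $\pm u$ is $\succ0$, unless it was written before. If only the generating set is wanted, we stop after Step 5. While at most $K$ vectors have been written, the set $G$ has had $O(K)$ elements in every round. There are at most $n+1$ rounds. By Lemma 6, each has examined $O(K^2)$ vectors and used $O(K^3)$ membership tests. The set $C$ can be kept in a priority queue.

The Hermite normal form is computable in polynomial time (Kannan and Bachem, 1979). It gives the numbers $m$, and it gives the lifts by back substitution. By Lemma 4, all stored vectors, and hence all their pairwise sums, have length polynomial in $\ell$. So each operation takes polynomial time.

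For the last statement, run Step 6 alone. ∎

## 4 Test sets of integer programs

Let $A$ and $B$ be integer matrices with $d$ columns, and let $c\in\mathbb Z^d$. Consider the family

$$\min\{cx:\ Ax\le b,\ Bx=b',\ l\le x\le l',\ x\in\mathbb Z^d\}, \tag{6}$$

where the integer vectors $b,b',l,l'$ vary. As usual, ties in the cost are broken by further weight vectors, giving a total order $\prec$. A **test set** is a set of vectors $u\succ0$ such that every non-optimal feasible point $x$ of every program (6) can be improved to a feasible point $x-u$.

The map $x\mapsto(x-l,\ l'-x,\ b-Ax)$ identifies each nonempty feasible set with a fiber of

$$\mathcal L=\{(x,-x,-Ax):x\in\mathbb Z^d,\ Bx=0\}.$$

Every nonempty fiber occurs: the fiber of $(y,y',s)\ge0$ comes from $l=-y$, $l'=y'$, $b=s$ and $b'=0$. The lattice $\mathcal L$ is boxed, and its Gröbner bases are the test sets. By Lemma 3, there is a unique minimal test set. We identify a vector of $\mathcal L$ with its part $x$.

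**Corollary 12.** *The minimal test set of (6) can be listed in incremental cubic time, for every cost vector, in each of the following cases.*

*(a) There are no equations, and each column of $A$ is nonnegative or nonpositive.*

*(b) The matrix $A$ has at most two rows, and $B$ is arbitrary.*

*(c) No row of $A$ is orthogonal to a vector of $\mathcal M$.*

**Proof.** Only rows of $A$ give one-sided components. Thus (4) is impossible in cases (b) and (c).

In case (a), change the signs of variables so that $A\ge0$. Let $u\ne0$. If some $u_i<0$, then $-e_i\in[0,u]_{\mathcal C_n}$ by (3). If $u\ge0$ and $u_i>0$, then $e_i\in[0,u]_{\mathcal C_n}$, because $Ae_i\le Au$. Hence $\mathcal M=\{\pm e_1,\dots,\pm e_d\}$. None of these vectors has one-sided entries of both signs.

Theorem 11 applies in all three cases. ∎

Case (a) includes multidimensional knapsack, set packing and set covering, with no genericity assumption.

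For 0/1 programs, one wants only the vectors with entries in $\{0,\pm1\}$. These can be listed without computing the others.

**Corollary 13.** *Suppose that (6) has no equations, and restrict the family to $l'-l\le\beta$ for a given positive integer vector $\beta$. If no $u\in\mathcal M$ with $|u|\le\beta$ satisfies (4), then the minimal test set of the restricted family can be listed in incremental cubic time.*

**Proof.** The minimal test set is $\{u\in\mathcal G_\prec:|u|\le\beta\}$. Indeed, every feasible move satisfies $|u|\le\beta$. Conversely, the fiber that forces $u$ in the proof of Lemma 3 has $l'-l=|u|$.

Number the components $x_1,\dots,x_d$ first. Then $\Lambda_d=\mathbb Z^d$, whose Graver basis is $\{\pm e_i\}$. In every later round, the projection is injective and $\sigma$ contains $\{1,\dots,d\}$. The summands and obstructions in (A), and the vectors $g$ in (B), were all found between $0$ and $u$ on $\sigma$. Thus (A) and (B) remain valid among the vectors with $|u|\le\beta$. We may discard all other candidates, and the proof of Theorem 11 is unchanged. ∎

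The hypothesis holds in the cases of Corollary 12. For 0/1 programs, it also holds for most matrices with large entries. Suppose that $A$ has $\mu$ rows and that its entries are drawn independently and uniformly from $R$ consecutive integers. A fixed nonzero vector is orthogonal to a given row with probability at most $1/R$. So the hypothesis fails with probability at most $\mu3^d/R$.

**Example 14.** Maximize $\sum_i x_i$ subject to $\sum_i ix_i\le b$ and bounds, breaking ties first by smaller $\sum_i ix_i$. Consider the steps that add $e_i$, or add $e_i-e_j$ with $i<j$. A feasible point that admits none of them is the greedy solution, which is optimal. So the minimal test set has at most $d(d+1)/2$ elements.

On the other hand, each partition $d=i_1+\dots+i_s$ with $s\ge2$ gives the Graver vector $e_{i_1}+\dots+e_{i_s}-e_d$ of $\mathcal L$. Computing the test set through the Graver basis therefore takes time $2^{\Omega(\sqrt d)}$, while Algorithm 10 takes polynomial time.

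## 5 What if the lattice is not boxed, or is degenerate?

For any lattice $\mathcal L$, all components of the Lawrence lifting $\{(u,-u):u\in\mathcal L\}$ are two-sided. The lifting is therefore boxed and nondegenerate. Its set $\mathcal M$ is a copy of $\mathrm{Gr}(\mathcal L)$, so Theorem 11 gives the following.

**Corollary 15.** *The Graver basis of every lattice $\mathcal L\subseteq\mathbb Z^n$ can be listed in incremental cubic time.*

We combine this with a known theorem (Onn, 2010, Chapter 3). Let $\mathcal L_A=\{u\in\mathbb Z^n:Au=0\}$. If $\mathrm{Gr}(\mathcal L_A)$ is part of the input, then any program $\min\{cz:Az=b,\ l\le z\le l',\ z\in\mathbb Z^n\}$, with finite or infinite bounds, can be solved or shown infeasible in polynomial time. By Corollary 15, it is enough that the Graver basis be small. It need not be supplied.

**Corollary 16.** *Suppose that $\mathcal L_A\cap\mathbb N^n=\{0\}$. A minimal generating set of $\mathcal L_A$ and its reduced Gröbner basis for any order can be computed in time polynomial in $\ell$ and $|\mathrm{Gr}(\mathcal L_A)|$.*

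**Proof.** Compute the Graver basis. It contains every reduced Gröbner basis (Sturmfels, 1996, Chapter 4). Among its vectors $u\succ0$, keep those whose part $u^+$ is componentwise minimal. For each such $u^+$, keep the vector with the least $u^-$. The result is the reduced Gröbner basis.

For generating sets, join two points of a fiber when their supports meet, and call the connected components *blocks*. A minimal generating set is obtained by choosing, in each fiber, moves that form a spanning tree on its blocks (Charalambous, Katsabekis and Thoma, 2007).

A move $u$ between different blocks joins exactly $u^+$ and $u^-$. The Graver basis is a generating set, so it contains the required trees. Only the fibers of the points $u^+$ with $u\in\mathrm{Gr}(\mathcal L_A)$ need to be considered.

For each such fiber, form a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ if some point $z$ of the fiber has $z_i,z_j\ge1$. Each edge is decided by one integer program. Two points lie in the same block exactly when their supports lie in the same component of this graph. This lets us select the trees. ∎

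Corollary 16 is not output-polynomial, because the Graver basis may be much larger than the answer. We do not obtain an output-polynomial algorithm for arbitrary lattices. Even for boxed lattices, the nondegeneracy assumption cannot be removed from our method.

**Example 17.** For $d\ge3$, let

$$\mathcal L=\{(x,\,-x,\,x_1-x_2,\,x_2-x_3,\dots,x_d-x_1):x\in\mathbb Z^d\}.$$

The vector $x=(1,\dots,1)$ lies in $\mathcal M$, because a point $h$ of its interval satisfies $h_1\ge h_2\ge\dots\ge h_d\ge h_1$.

Any other 0/1 vector $x$ with at least two ones has a cyclic index $i$ with $x_{i-1}=0$ and $x_i=1$. Its interval contains $e_i$, so it is not in $\mathcal M$. Hence $(1,\dots,1)$ is not a sum of two compatible vectors of $\mathcal M$. The vector $e_2$ satisfies (4), and Algorithm 10 reports that the lattice is degenerate.
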